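\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec,geometry}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{0.3em}{}[]
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ol}{\mathrm{O}_\ell}
\newcommand{\bw}{\mathbf w}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
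\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\grp}[1]{\langle#1\rangle}

\begin{document}

\title{Twisted forms and the weights of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the number of weights of the $\ell$-fusion system of a compact connected Lie group, for every prime $\ell$, in terms of the Springer correspondence. It is at most the number of irreducible characters of the Weyl group, as conjectured by Semeraro. The proof uses the recent solution of the blockwise Alperin weight conjecture for finite groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Alperin's weight conjecture \cite{Al87} equates the number of irreducible $\ell$-Brauer characters of a finite group with the number of its classes of $\ell$-weights. The second number also makes sense for a compact connected Lie group $G$. If $\cF$ is the $\ell$-fusion system of $G$ \cite{BLO07}, one sets
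\[ \bw(\cF)=\sum_Q z(\Out_\cF(Q)), \]
where $Q$ runs over the classes of centric radical subgroups and $z$ counts irreducible characters of defect zero. Semeraro \cite[Conj.~1.1]{Se23} conjectured, for a class of fusion systems modelled on these, that
\[ \bw(\cF)\le|\Irr(W)|, \]
where $W$ is the Weyl group.

The following cases have been treated: simple fusion systems with $|W|_\ell=\ell$, where equality holds (Semeraro \cite{Se23}); compact connected Lie groups at good primes, again with equality (Kessar--Malle--Semeraro \cite{KMS23}); the groups $\mathrm{Sp}(n)$ at $\ell=2$ and $\ty F_4$ at $\ell=3$ (also \cite{KMS23}). The proofs for Lie groups rest on lists of $\ell$-stubborn subgroups \cite{JMO92,Ol94,Vi01}. To our knowledge, no formula for $\bw(\cF)$ at bad primes has been proposed, and the inequality has remained open for such groups as $\ty E_7$ and $\ty E_8$. The authors of \cite{KMS23} also ask for a direct link between the weights of $G$ and those of the finite groups of the same type.

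For a unipotent element $u$ of the complexification $G_{\mathbb C}$, let $A(u)$ be the component group of its centraliser. Let $V_u$ be the $A(u)$-module given by the top cohomology of the Springer fibre of $u$. We prove the following.

\begin{mainthm}\label{main}
Let $G$ be a compact connected Lie group with Weyl group $W$ and $\ell$-fusion system $\cF$. Then $\bw(\cF)$ is the number of $G_{\mathbb C}$-classes of pairs $(u,\varphi)$, where $u$ is unipotent and $\varphi\in\IBr(A(u))$ occurs in the reduction of $V_u$ modulo $\ell$.

In particular $\bw(\cF)\le|\Irr(W)|$. Equality holds if and only if every simple factor of $G$ for which $\ell$ is bad is of type $\ty G_2$, or of type $\ty F_4$ with $\ell=3$, or of type $\ty E_8$ with $\ell=5$.
\end{mainthm}

For types $\ty B_n$, $\ty C_n$, $\ty D_n$ and $\ell=2$ this is the number of unipotent classes. For the exceptional types the values are as follows.
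\[
\begin{array}{c|ccccc}
 &\ty G_2&\ty F_4&\ty E_6&\ty E_7&\ty E_8\\ \hline
\ell=2&6&17&22&47&78\\
\ell=3&6&25&24&58&105\\
\ell=5&6&25&25&60&112\\
|\Irr(W)|&6&25&25&60&112
\end{array}
\]
The pairs $(u,\varphi)$ label simple equivariant perverse sheaves on the nilpotent cone with coefficients of characteristic $\ell$ (see \cite{AHJR17}). In Theorem~\ref{main} these sheaves play the part of the simple modules in Alperin's conjecture. Our value for $\ty F_4$ at $\ell=3$ conflicts with the strict inequality asserted in the arXiv version of \cite{KMS23}, so we exhibit the $25$ weights in Remark~\ref{rem:F4}.

Our argument has a parallel in the work of Feng, Li and Zhang \cite{FLZ21} on $\SL_n(\pm q)$. They attach to a radical subgroup a \emph{special} subgroup of the overgroup $\GL_n(\pm q)$, and read off its normaliser in a twisted form. A class of radical subgroups then splits into an $\ell$-power number of classes, and they match this splitting with that of the Brauer characters. We adopt their term \emph{special} for certain subgroups of the algebraic group itself. Our analogues of the two splittings are the passages to rational forms, of special subgroups on one side and of unipotent classes on the other. We show that both are described by a single operator $\cD$, which is unitriangular and can therefore be cancelled. No classification of stubborn subgroups at bad primes is needed. The local half of this argument, Theorem~\ref{thm:finite}, gives the link asked for in \cite{KMS23} when $q$ is a suitable power of a large prime.

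Several ideas are borrowed. The operator $\cD$ is an alternating sum in the style of Kn\"orr--Robinson \cite{KR89}. Its index set is a variant of Segal's Cartan subgroups \cite{Se68}. Our special subgroups are built like the bullet construction of \cite[\S3]{BLO07}.

The proof depends on the blockwise Alperin weight conjecture for finite groups, which we quote from the preprint \cite{OAI26} and use once, in Theorem~\ref{thm:algebraic}. We do not treat those fusion systems in Semeraro's conjecture that do not come from Lie groups.

\vspace{2ex}

Notation and general lemmas are collected in \S\ref{sec:prelim}. The operator $\cD$ is defined and evaluated in \S\ref{sec:sheets}. In \S\ref{sec:special} we describe the weights of the finite twisted forms, and in \S\ref{sec:brauer} we count their Brauer characters. Theorem~\ref{main} is deduced in \S\ref{sec:proof}.

\section{Notation and preliminaries}\label{sec:prelim}

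Brauer characters, blocks and weights refer to a fixed prime $\ell$. For a finite group $X$, let $k(X)=|\Irr(X)|$ and $l(X)=|\IBr(X)|$, and let $B_0(X)$ be the principal block. We put $z(X)=0$ if $X$ is infinite. The common stabiliser of objects $a,b,\dots$ in a group $H$ is written $H_{a,b,\dots}$.

\begin{thm}[\cite{OAI26}]\label{thm:AWC}
For every block $B$ of a finite group, $|\IBr(B)|$ equals the number of conjugacy classes of $B$-weights.
\end{thm}

\subsection{Reductive groups.}
Fix an integer $r$, and a prime $p\ne\ell$ that is large in terms of $r$. Algebraic groups are linear groups of rank at most $r$ over $\overline{\mathbb F}_p$, so all their elements have finite order. Write $\pi_0(H)=H/H^\circ$. We call $H$ \emph{reductive} if $H^\circ$ is reductive and $p\nmid|\pi_0(H)|$. As $p$ is large, it then divides neither the order of the Weyl group nor that of $A_H(u)=\pi_0(C_H(u))$ for unipotent $u$. We set
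\[ \bk(H)=\sum_u k(A_H(u)),\qquad \bl(H)=\sum_u l(A_H(u)), \]
where $u$ runs over the unipotent classes of $H$.

We use three standard facts about a connected reductive group $K$.
\begin{enumerate}[(R1)]
\item A semisimple automorphism $\sigma$ stabilises a maximal torus $T$ and a Borel subgroup containing it. For any such pair, $(T^\sigma)^\circ$ is a maximal torus of the reductive group $(K^\sigma)^\circ$, and its centraliser in $K$ is $T$ \cite[\S\S7--8]{St68}, \cite[Thm.~1.8]{DM94}.
\item A finite $\ell$-group of automorphisms stabilises a maximal torus \cite[II.5.16]{SS70}.
\item A group with identity component $K$ has finitely many classes of subgroups of any given order prime to $p$.
\end{enumerate}

An algebraic group $P$ is \emph{$\ell$-toral} if $P^\circ$ is a torus and $\pi_0(P)$ is an $\ell$-group. The largest normal $\ell$-toral subgroup of $H$ is denoted by $\Ol(H)$.

\begin{lem}\label{lem:fixed}
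If an $\ell$-toral group $P$ acts on a connected reductive group $K$, then $(K^P)^\circ$ is reductive and $\pi_0(K^P)$ is an $\ell$-group.
\end{lem}

\begin{proof}
Some finite $\ell$-subgroup of $P$ has the same fixed points. By induction along a normal series we may assume $P=\grp\sigma$. With $T$ as in (R1), every component of $K^\sigma$ meets $N_K(T)$, so $p\nmid|\pi_0(K^\sigma)|$.

A semisimple $\ell'$-element $g\in K^\sigma$ is central in $C_K(g)^\circ$, so it lies in a $\sigma$-stable maximal torus $T'$. Then $g^{|P|}=g\sigma(g)\sigma^2(g)\cdots$ lies in the image of the norm map of $T'$, a connected subgroup of $K^\sigma$. Hence $g\in(K^\sigma)^\circ$.
\end{proof}

\subsection{Weights.}
For an algebraic group $H$ we define
\[ \bw(H)=\sum_P z(N_H(P)/P), \]
where $P$ runs over the classes of $\ell$-toral subgroups. We call $P$ \emph{stubborn} if $N_H(P)/P$ is finite and has no non-trivial normal $\ell$-subgroup. Only stubborn subgroups contribute.

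\begin{lem}\label{lem:radical}
\begin{enumerate}[\rm(1)]
\item A stubborn subgroup $P$ of $H$ contains every $\ell$-toral subgroup $V$ normalised by $N_H(P)$.
\item If $H^\circ$ is reductive, then $\bw(H)$ is finite and equal to $\bw(H/\Ol(H))$.
\item If $H$ is reductive, then $\bl(H)=\bl(H/\Ol(H))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $N_{PV^\circ}(P)/P$ is the group of fixed points of the finite $\ell$-group $\pi_0(P)$ on the torus $V^\circ/(V^\circ\cap P)$. If this torus were non-trivial, $N_H(P)/P$ would have an abelian normal subgroup of order divisible by $\ell$. So $V^\circ\le P$. Now $[P^\circ,V]\le V^\circ$ shows that $P^\circ$ is normal in $PV$, with quotient a finite $\ell$-group. The normal $\ell$-subgroup $N_{PV}(P)/P$ of $N_H(P)/P$ is trivial, so $PV=P$.

(2) The equality follows from (1). For finiteness we use induction on $(\dim H,|\pi_0(H)|)$, and may assume $\Ol(H)=1$. If $P\ne1$, the elements of order $\ell$ in $Z(P)$ generate a subgroup $V\ne1$, and $N_H(P)\le N_H(V)\ne H$. By (R3) there are finitely many classes of such $V$.

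(3) Let $V=\Ol(H)$. As $[V,H^\circ]\le Z(H^\circ)$, the group $V$ centralises $[H^\circ,H^\circ]$, and hence every unipotent element $u$. By the Jordan decomposition, the unipotent classes of $H$ and $H/V$ correspond and $C_{H/V}(uV)=C_H(u)/V$. So $A_{H/V}(uV)$ is the quotient of $A_H(u)$ by a normal $\ell$-subgroup.
\end{proof}

\begin{lem}\label{lem:fusion}
If $H$ is connected reductive with $\ell$-fusion system $\cF$, then $\bw(\cF)=\bw(H)$.
\end{lem}

\begin{proof}
An $\ell$-subgroup $Q$ is centric when it contains all $\ell$-elements of $C_H(Q)$ \cite[\S8]{BLO07}. Suppose $Q$ is centric and radical. Its closure $P$ is $\ell$-toral. Let $Q_1$ be generated by $Q$ and the $\ell$-elements of $P^\circ$. Then $N_{Q_1}(Q)/Q$ embeds as a normal $\ell$-subgroup in $\Out_\cF(Q)$. By the normaliser condition for discrete $\ell$-toral groups, $Q=Q_1$. So $Q$ is a maximal $\ell$-subgroup of $P$.

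Now let $Q$ be a maximal $\ell$-subgroup of any $\ell$-toral $P\le H$. Such subgroups are dense and conjugate in $P$. Hence $C_H(Q)=C_H(P)$ and $N_H(P)/P\cong N_H(Q)/QC_P(Q)$. If $Q$ is centric, or if $P$ is stubborn, then $C_H(P)\le P$ by Lemma~\ref{lem:fixed}. Conversely this inclusion makes $Q$ centric and gives $N_H(P)/P\cong\Out_\cF(Q)$, a finite group. Thus closure matches the classes of centric radical subgroups with the classes of stubborn subgroups, and preserves these quotients.
\end{proof}

\subsection{Alternating sums.}
Let a group $K$, regarded as discrete, act on a poset $\cS$. Let $g$ be a conjugation-invariant function from subgroups of $K$ to non-negative integers. Put
\[ \chi(\cS,g)=\sum_\sigma(-1)^{|\sigma|}g(K_\sigma), \]
where $\sigma$ runs over the orbits of non-empty chains $y_0<\dots<y_n$ and $|\sigma|=n$. This is defined when only finitely many terms are non-zero.

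Two $K$-posets are \emph{equivalent} if their order complexes are $K$-homotopy equivalent. Suppose $\rho\colon\cS\to\cS$ is equivariant and order-preserving, and $\rho\ge\mathrm{id}$ or $\rho\le\mathrm{id}$. Then $\rho(\cS)$ is equivalent to $\cS$ (see \cite{TW91}).

\begin{lem}\label{lem:euler}
If $\cS$ and $\cS'$ are equivalent, then $\chi(\cS,g)=\chi(\cS',g)$ whenever both are defined.
\end{lem}

\begin{proof}
For $J\le K$, let $\Delta^J$ be the fixed subcomplex of the order complex of $\cS$. Let $\Delta^{>J}$ consist of the points whose stabiliser properly contains $J$. The orbits of chains with stabiliser conjugate to $J$ are the relative cells of the pair $(\Delta^J/N_K(J),\Delta^{>J}/N_K(J))$. The homology of this pair is a $K$-homotopy invariant. If $g(J)\ne0$, there are finitely many relative cells, and we take Euler characteristics.
\end{proof}

\section{Sheets}\label{sec:sheets}

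A \emph{sheet} of an algebraic group $R$ is a coset $gS$, where $S$ is a torus and $g$ is a semisimple element centralising $S$. Its \emph{order} is $|\grp gS:S|$, and we speak of $\ell$-sheets and $\ell'$-sheets accordingly. Every sheet is uniquely the product of an $\ell$-sheet and an $\ell'$-sheet that commute and have the same torus.

The stabiliser of $gS$ acts on it through a finite group. Indeed $N_R(S)/C_R(S)$ is finite, and an element of the stabiliser that centralises $S$ multiplies $g$ by an element of $S$ whose order divides that of the sheet. If $R$ is reductive, this finite group has order prime to $p$. In that case \emph{a torus or a unipotent element that stabilises a sheet centralises it.}

We call $gS$ \emph{maximal} if $S$ is a maximal torus of $R_{gS}$, or equivalently of $C_R(g)$.

\begin{lem}\label{lem:maxsheet}
If $p\nmid|\pi_0(R)|$, the classes of maximal sheets of $R$ correspond bijectively to the classes of $\pi_0(R)$. The orders of a maximal sheet and of its image have the same prime divisors.
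\end{lem}

\begin{proof}
Sheets generate diagonalisable subgroups, and these lift along the quotient by the unipotent radical uniquely up to conjugacy. So we may assume $R$ is reductive. In a component of order $d$ choose a semisimple element $g$. Take $T$ as in (R1) and let $S=(T^g)^\circ$.

By (R1), every semisimple element of this component is $R^\circ$-conjugate into $gT$, and hence into $gS$, because $T=S[g,T]$. Also $S$ is a maximal torus in the centraliser of each element of $gS$. So the maximal sheets in the component are the $R^\circ$-conjugates of $gS$. Finally $g^d\in T^g$, and its $d$-th power is a norm, so it lies in $S$. The order of $gS$ is thus a multiple of $d$ dividing $d^2$.
\end{proof}

Let $H$ be reductive, and let $\cS$ be the set of its $\ell$-sheets, ordered by inclusion. The map
\[ xS\longmapsto x\,Z(C_H(xS)^\circ)^\circ \]
is equivariant, order-preserving, increasing and idempotent. The sheets in its image are called \emph{closed}.

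There are finitely many classes of chains of closed sheets. Indeed, every chain lies in a maximal sheet. The subsets of a maximal sheet have only finitely many centralisers, and each centraliser belongs to finitely many closed subsheets.

The stabiliser $H_\sigma$ of a chain contains the centraliser of its largest sheet with finite index prime to $p$. So $H_\sigma$ is reductive by Lemma~\ref{lem:fixed}.

\begin{defn}
For a function $f$ on reductive groups, let
\[ \cD f(H)=\sum_\sigma(-1)^{|\sigma|}f(H_\sigma), \]
where $\sigma$ runs over the classes of non-empty chains of closed $\ell$-sheets of $H$.
\end{defn}

\begin{prop}\label{prop:Dl}
For every reductive group $H$ we have $\cD\bl(H)=\bk(H)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:maxsheet}, $\bl(H_\sigma)$ counts the classes of pairs $(u,tS)$, where $u\in H_\sigma$ is unipotent and $tS$ is a maximal $\ell'$-sheet of $C_{H_\sigma}(u)$. We exchange the order of summation. Fix a unipotent $u\in H$ and an $\ell'$-sheet $tS$ of $C_H(u)$, with $t$ an $\ell'$-element, and let $K=H_{u,tS}$. Put $g(J)=1$ if $S$ is a maximal torus of $J$, and $g(J)=0$ otherwise. The pair $(u,tS)$ contributes $\chi(\cS_0,g)$, where $\cS_0$ is the $K$-poset of closed $\ell$-sheets stabilised by $u$, $t$ and $S$.

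By the closure map, $\cS_0$ is equivalent to the poset of all $\ell$-sheets $xS_1$ stabilised by $u$, $t$ and $S$. These sheets are centralised by $u$ and $S$. The map $xS_1\mapsto xS_1S$ gives an equivalence with the subposet where $S\le S_1$.

The $\ell$-elements of such a sheet form a coset of the $\ell$-torsion of $S_1$. As $t$ acts coprimely, it fixes one of them, say $x'$. Since $\pi_0(S_1^t)$ is an $\ell'$-group, the sheet $x'(S_1^t)^\circ$ does not depend on the choice of $x'$. It does not depend on the choice of $t$ in $tS$ either. The map $xS_1\mapsto x'(S_1^t)^\circ$ is equivariant, order-preserving and decreasing. So $\cS_0$ is equivalent to the poset of $\ell$-sheets $xS_1$ of $C_H(u,t)$ with $S\le S_1$.

In this last poset, the torus of the largest sheet of a chain lies in $K$ and stabilises the chain. So $g$ vanishes unless the chain is a single sheet $xS$. By Lemma~\ref{lem:euler}, $\cD\bl(H)$ counts the classes of triples $(u,tS,xS)$ for which $txS$ is a maximal sheet of $C_H(u)$. By Lemma~\ref{lem:maxsheet} their number is $\bk(H)$.
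\end{proof}

\begin{prop}\label{prop:Dw}
For every reductive group $H$,
\[ \cD\bw(H)=\sum_{(P,y)}z(H_{P,y}/P), \]
where $(P,y)$ runs over the classes of pairs with $P$ an $\ell$-toral subgroup and $y$ a $P$-stable $\ell$-sheet with torus $P^\circ$. Only finitely many terms are non-zero, and for these $y\subseteq P$.
\end{prop}

\begin{proof}
Exchange the order of summation again. Fix $P$, and let $S=P^\circ$, $K=N_H(P)$ and $g(J)=z(J/P)$. As before, the poset of closed $P$-stable $\ell$-sheets is equivalent to the poset of all $P$-stable $\ell$-sheets $xS_1$ with $S\le S_1$.

Let $\sigma$ be a chain in the latter poset with $g(K_\sigma)\ne0$. Then $P$ is stubborn in $H_\sigma$. The largest sheet of $\sigma$ generates a normal $\ell$-toral subgroup of $H_\sigma$, so it lies in $P$ by Lemma~\ref{lem:radical}(1). Hence $\sigma$ is a single sheet $y\subseteq P$ with torus $S$. There are finitely many of these, and Lemma~\ref{lem:euler} applies. By Lemma~\ref{lem:radical}(2), only finitely many classes of $P$ contribute to $\cD\bw(H)$.
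\end{proof}

\section{Special subgroups and weights of the twisted forms}\label{sec:special}

In this section $H=H^\circ\rtimes\Gamma$ is reductive, where $\Gamma$ preserves a pinning of $H^\circ$. Let $F$ be the split Frobenius endomorphism over $\mathbb F_q$ defined by the pinning, acting trivially on $\Gamma$. We always assume $q\equiv1\pmod{\ell^2}$. A statement holds for \emph{sufficiently divisible} $F$ if it holds for $F^m$ whenever $m$ is a multiple of a suitable integer.

For $h\in H$ let $F_h(g)=hF(g)h^{-1}$. For $w\in\Gamma$, let $a(w)$ be the number of classes of weights of $H^{F_w}$ that belong to blocks covering $B_0((H^\circ)^{F_w})$.

\begin{thm}\label{thm:finite}
For sufficiently divisible $F$ we have $\sum_w a(w)=\cD\bw(H)$, where $w$ runs over the classes of $\ell$-elements of $\Gamma$.
\end{thm}

For connected $H$ this expresses the number of weights of $B_0(H^F)$ as the sum in Proposition~\ref{prop:Dw}. The terms with $y=P^\circ$ add up to $\bw(H)$. For example, let $H=\SL_3$ and $\ell=3$, so that $\bw(H)=3$. There are two further terms, with $P$ extraspecial and $y$ a non-trivial central element, giving five weights in all.

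\subsection{Weights over the principal block.}
Let $X_0\unlhd X$ be finite groups. Call an $\ell$-subgroup $Q\le X$ \emph{$X_0$-centric} if it contains all $\ell$-elements of $C_{X_0}(Q)$. Then $QC_{X_0}(Q)=Q\times O$ for an $\ell'$-group $O$. Put
\[ E(Q)=N_X(Q)/QC_{X_0}(Q). \]

\begin{lem}\label{lem:principal}
The number of classes of weights of $X$ in blocks covering $B_0(X_0)$ is $\sum_Q z(E(Q))$, where $Q$ runs over the classes of $X_0$-centric $\ell$-subgroups. Only radical subgroups contribute.
\end{lem}

\begin{proof}
The principal block idempotent of $X_0$ is also that of $X_0Q$. By Brauer's third main theorem, the Brauer map at $Q$ sends it to the principal block idempotent of $C_{X_0}(Q)$. So we must count the weights $(Q,\varphi)$ with $\varphi$ lying over $B_0(C_{X_0}(Q))$. The constituents of $\varphi$ on $C_{X_0}(Q)$ have defect zero modulo the central subgroup $Q\cap C_{X_0}(Q)$. They lie in the principal block exactly when $Q$ is $X_0$-centric and $O\le\ker\varphi$.
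\end{proof}

\subsection{Special subgroups.}
Let $F'=F_h$, $X=H^{F'}$ and $X_0=(H^\circ)^{F'}$. A torus is \emph{split} if $F'$ acts on it as the $q$-th power map. Call a torus $S$ \emph{saturated} if it is split and is the largest split subtorus of $Z(C_{H^\circ}(S))^\circ$.

Let $\cT$ be the set of tori $(Z(L)^v)^\circ$, where $L$ is a Levi subgroup of $H^\circ$ and $v\in N_H(L)$. It consists of finitely many classes. On the connected centre of an $F'$-stable Levi subgroup $L$, the map $F'$ acts as the $q$-th power map composed with some $v\in N_H(L)$. So saturated tori lie in $\cT$.

\begin{lem}\label{lem:bound}
There is a number $b$, depending only on $H$, with the following property. Every radical $\ell$-subgroup $Q$ of $X$ normalises a saturated torus $S$ such that $Q\cap S=(S^{F'})_\ell$ and $|Q:Q\cap S|\le b$.
\end{lem}

\begin{proof}
By (R2), $Q$ normalises a maximal torus $T$. Let $e=|N_H(T):T|$ and $A=\grp{g^e\mid g\in Q}$. Then $A\le T$, and $A$ is characteristic in $Q$ of index at most $e^{r+1}$. It is central in $C=C_{H^\circ}(A)^\circ\ge T$. The index of $Z=Z(C)^\circ$ in $Z(C)$ is bounded in terms of $H$, and therefore so is $|Q:Q\cap Z|$.

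Let $S$ be the largest split subtorus of $Z$. It is saturated, because $Z(C_{H^\circ}(S))^\circ\le Z$. As $N_X(Q)$ normalises $S$ and $Q$ is radical, $(S^{F'})_\ell\le Q$. Finally $|(Z/S)^{F'}|$ is a product of at most $r$ cyclotomic values $\Phi_d(q)$ with $d>1$. Each has $\ell$-part at most $\ell$, since $q\equiv1\pmod{\ell^2}$. Hence $|Q\cap Z:Q\cap S|\le\ell^r$.
\end{proof}

Enlarge $b$ to a power of $\ell$ such that also $|\pi_0(P)|\le b$ in all non-zero terms of Proposition~\ref{prop:Dw}. By (R3), the $\ell$-toral subgroups $P$ with $P^\circ\in\cT$ and $|\pi_0(P)|\le b$ form finitely many classes. Let $\cP$ be a set of representatives. For sufficiently divisible $F$, every $P\in\cP$ has the following properties.
\begin{enumerate}[(F1)]
\item $P$ is $F$-stable, and $F$ acts trivially on $\pi_0(P)$ and on $\pi_0(N_H(P))$.
\item $Z(C_{H^\circ}(P^\circ))^\circ$ is split for $F$, and so is $N_H(P)^\circ$ if it is a torus.
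\item $(q-1)_\ell>b$, and $C_H(P^\circ)$ is the centraliser of the $((q-1)_\ell/b)$-torsion of $P^\circ$.
\end{enumerate}
We assume this from now on.

\begin{defn}
An $F'$-stable $\ell$-toral subgroup $P$ is \emph{special} if $P^\circ$ is saturated, $F'$ acts trivially on $\pi_0(P)$, and $|\pi_0(P)|\le b$.
\end{defn}

\begin{lem}\label{lem:special}
Let $P$ be special, let $S=P^\circ$, and let $Q$ be a Sylow $\ell$-subgroup of $P^{F'}$.
\begin{enumerate}[\rm(1)]
\item $Q$ determines $P$. Moreover $N_X(Q)\le N_H(P)$ and $C_X(Q)\le C_H(P)$.
\item The map $N_X(Q)\to(N_H(P)/S)^{F'}$ is surjective, with kernel $(Q\cap S)\times C_{(S^{F'})_{\ell'}}(Q)$.
\item $P\mapsto Q$ induces an injection on $X$-classes, whose image contains all classes of radical subgroups.
\end{enumerate}
\end{lem}

\begin{proof}
By Lang's theorem $P=QS$. The group $A=\grp{g^b\mid g\in Q}$ lies in $S$ and contains its $((q-1)_\ell/b)$-torsion. So $C_H(A)=C_H(S)$ by (F3), and $S$ is the largest split subtorus of $Z(C_{H^\circ}(A))^\circ$. This proves (1). Part (2) follows from Lang's theorem and the Frattini argument for $P^{F'}\unlhd N_H(P)^{F'}$. Part (3) follows from (1) and Lemma~\ref{lem:bound}, on taking $P=QS$.
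\end{proof}

\subsection{Transfer to twisted groups.}
Consider pairs $(w,P')$, where $w$ is an $\ell$-element of $\Gamma$ and $P'$ is special for $F_w$. We take $w$ up to conjugacy and $P'$ up to $H^{F_w}$-conjugacy. Write $P'=gPg^{-1}$ with $P\in\cP$, and put $x=g^{-1}wF(g)\in N_H(P)$. Conjugation by $g$ carries $(F_x,P)$ to $(F_w,P')$.

By (F1) and Lang's theorem, the pairs $(w,P')$ thus correspond bijectively to the following data: a group $P\in\cP$, and a class of elements $\bar x\in\pi_0(N_H(P))$ such that $x$ maps to an $\ell$-element of $\Gamma$ and $P$ is special for $F_x$. Write $S=P^\circ$. By (F1) and (F2), $P$ is special for $F_x$ if and only if
\begin{equation}\label{eq:special}
x\text{ centralises }S\text{ and }P/S,\quad\text{and}\quad S=(Z(C_{H^\circ}(S))^x)^\circ .
\end{equation}

\begin{prop}\label{prop:twist}
Let $P$ and $x$ be as above, let $F'=F_x$ and $M=N_H(P)$, and let $Q$ be a Sylow $\ell$-subgroup of $P^{F'}$. The following are equivalent.
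\begin{enumerate}[\rm(a)]
\item $Q$ is $X_0$-centric and $\Ol(E(Q))=1$.
\item $M^\circ=S$, $x\in P$ and $\Ol(H_{P,xS}/P)=1$.
\end{enumerate}
If they hold, then $E(Q)\cong H_{P,xS}/P$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:fixed} to the action of $P/S$ on $C_{H^\circ}(S)/S$. It shows that $M^\circ/S$ is reductive, and that
\begin{equation}\label{eq:lprime}
\text{every $\ell'$-element of $H^\circ$ centralising $S$ and $P/S$ lies in $M^\circ$.}
\end{equation}
This applies to the $\ell'$-part of $x$, so $\bar x$ is an $\ell$-element of $\pi_0(M)$.

Assume (a). Write $QC_{X_0}(Q)=Q\times O$ and $D=N_X(Q)\cap M^\circ$. The group $D\le X_0$ centralises $Q\cap S$ and $Q/(Q\cap S)$, so $D/C_D(Q)$ is an $\ell$-group. As $D$ is normal in $N_X(Q)$, we get $D\le Q\times O$. Conversely $O\le D$, by \eqref{eq:lprime} and Lemma~\ref{lem:special}(1). So $QD=Q\times O$. By Lemma~\ref{lem:special}(2) and Lang's theorem,
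\[ E(Q)\cong C_{\pi_0(M)}(\bar x)\big/(PM^\circ/M^\circ). \]
Here $\bar x$ is a central $\ell$-element, so $x\in PM^\circ$.

The group $D$ maps onto $(M^\circ/S)^{F'}$, whose order therefore has $\ell$-part at most $|P/S|\le b$. By (F3), $M^\circ/S$ contains no non-trivial split torus. Hence it is a torus. Both $P$ and $M^\circ$ centralise this torus, so $x$ does, and it is split for $F'$ by (F2). It follows that $M^\circ=S$. This gives (b) and the isomorphism.

Assume (b). Then $(M/S)^{F'}=H_{P,xS}/S$. By \eqref{eq:lprime}, the image of $C_{X_0}(Q)$ in this group is a normal $\ell$-subgroup, so it lies in $P/S$. Lemma~\ref{lem:special}(2) now gives $QC_{X_0}(Q)=Q\times C_{(S^{F'})_{\ell'}}(Q)$. Hence $Q$ is $X_0$-centric and $E(Q)\cong H_{P,xS}/P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemmas~\ref{lem:principal} and~\ref{lem:special} and Proposition~\ref{prop:twist}, $\sum_wa(w)$ is the sum of the numbers $z(H_{P,xS}/P)$. Here $P\in\cP$ satisfies $N_H(P)^\circ=S$, and $xS\in P/S$ satisfies \eqref{eq:special} and is taken up to $N_H(P)$-conjugacy. Each of these is a term of the sum in Proposition~\ref{prop:Dw}.

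Conversely, let $(P,y)$ give a non-zero term of that sum, with $y=xS\subseteq P$. Then $x$ centralises $S$ and $P/S$. Since $H_{P,y}$ has finite index in $N_H(P)$, we have $N_H(P)^\circ=S$. The torus $(Z(C_{H^\circ}(S))^x)^\circ$ contains $S$, lies in $H_y$, and is normalised by $H_{P,y}$. By Lemma~\ref{lem:radical}(1) it equals $S$. So \eqref{eq:special} holds, $S\in\cT$, and $P$ is conjugate to a member of $\cP$.
\end{proof}

\section{Brauer characters of principal blocks}\label{sec:brauer}

In this section $\ell\in\{2,3,5\}$.

\subsection{Admissible groups.}
We need a class of groups that is closed under the constructions of \S\ref{sec:sheets}.

\begin{defn}
A reductive group $H$ is \emph{admissible} if $\pi_0(Z(H^\circ))$ is an $\ell$-group and the simple components of $H^\circ$ have the following types:
\begin{itemize}
\item for $\ell=2$, any type;
\item for $\ell=3$, type $\ty A_n$, $\ty B_2$, $\ty B_3$, $\ty C_3$, $\ty D_n$ with $n\le7$, or an exceptional type;
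\item for $\ell=5$, type $\ty A_n$, $\ty D_n$ with $n\le7$, or $\ty E_n$.
\end{itemize}
\end{defn}

Every simple adjoint group is admissible at its bad primes.

\begin{lem}\label{lem:admissible}
If $H$ is admissible, then so are $H/\Ol(H)$ and the stabiliser $H_\sigma$ of any chain of $\ell$-sheets.
\end{lem}

\begin{proof}
The first claim is clear. For the second, $M=H_\sigma^\circ$ equals $C_{H^\circ}(x)^\circ$ for a general $\ell$-element $x$ of the largest sheet. Let $L=C_{H^\circ}(Z(M)^\circ)$. This is an $x$-stable Levi subgroup, so $\pi_0(Z(L))$ is a quotient of $\pi_0(Z(H^\circ))$ and is an $\ell$-group.

The image of $M$ in $L/Z(L)$ is semisimple, and it is the connected fixed-point group of $x$. We use Kac's classification of automorphisms of finite order (\cite[\S8.6]{Ka90}; see \cite{RLYG12} for characteristic $p$). On each orbit of simple factors, $x$ corresponds to a single node of a possibly twisted affine diagram. The label of this node divides the order of $x$, and it is the order of the centre of the connected fixed-point group. So the image of $M$ has an $\ell$-group as its centre.

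Every $\ell'$-element of $Z(M)$ therefore lies in $Z(L)$, and hence in $Z(L)^\circ$. By Lemma~\ref{lem:fixed} it lies in $(Z(L)^x)^\circ\le Z(M)^\circ$. Thus $\pi_0(Z(M))$ is an $\ell$-group.

Let $\ell$ be odd. The stabiliser in $\grp x$ of a simple component of $H^\circ$ acts on it by inner automorphisms, unless $\ell=3$ and triality occurs. Triality gives fixed-point groups of rank $2$, all of which are allowed. Inner automorphisms give closed subsystems. Among the irreducible closed subsystems of the allowed types, only $\ty D_8\subset\ty E_8$ and $\ty B_4\subset\ty F_4$ are not allowed. These cannot occur, since they would make $|\pi_0(Z(M))|$ even.
\end{proof}

\subsection{A computation with Fourier matrices.}
Consider a family of unipotent characters of a split exceptional group, other than the three exceptional families of $\ty E_7$ and $\ty E_8$. Its members $\rho_{(x,\sigma)}$ and its almost characters $R_{(x,\sigma)}$ are labelled by the classes of pairs $x\in\fS_m$, $\sigma\in\Irr(C_{\fS_m}(x))$, for some $m\le5$ \cite[Ch.~4]{Lu84}.

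Let $\cM$ be the set of labels of the principal series characters in the family, together with $(1,\sgn)$. The label $(1,\sgn)$ is an additional one only for the largest family of $\ty G_2$, $\ty F_4$ and $\ty E_8$, where it is cuspidal. By the tables in \cite[\S13.9]{Ca85}, $\cM$ consists of the pairs with $x\in\ker\sigma$, except that one pair $(d,\varepsilon)$ is omitted when $m\ge4$. Here $d=(12)(34)$, and $\varepsilon$ is a linear character of its dihedral centraliser.

\begin{lem}\label{lem:fourier}
Let $U'$ be the span of the $R_{(x,\sigma)}$ with $(x,\sigma)\in\cM$.
\begin{enumerate}[\rm(1)]
\item An element of $U'$ orthogonal to all $\rho_{(y,\tau)}$ with $(y,\tau)\in\cM$ is zero.
\item For $\omega\ne1$, the space $U'$ projects onto the span of the $\rho_{(y,\tau)}$ with $\tau(y)=\omega\tau(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify the span of the family with the space of conjugation-invariant functions $f(x,y)$ on commuting pairs in $\fS_m$, as follows. The function $R_{(x,\sigma)}$ has $f(x,\cdot)=\sigma$, and vanishes when the first entry is not conjugate to $x$. By the definition of Lusztig's pairing, the coefficient of $\rho_{(y,\tau)}$ in $f$ is the scalar product of $f(\cdot,y)$ with $\tau$. The space $U'$ is given by $f(x,xy)=f(x,y)$, together with $f(d,\cdot)\perp\varepsilon$ if $m\ge4$.

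(1) Taking $y=1$ gives $f(x,1)=0$. Hence $f(x,y)=0$ whenever $y\in\grp x$. If $y$ is not conjugate to $d$, the hypothesis says that
\begin{equation}\label{eq:coset}
\sum_{x'\in x\grp y}f(x',y)=0\qquad\text{for all }x\in C_{\fS_m}(y).
\end{equation}
For $y=d$ these sums form a multiple of $\varepsilon$. The sum over the coset of $4$-cycles is zero, so \eqref{eq:coset} holds for $y=d$ too.

If $m=5$, then \eqref{eq:coset} gives $f((123),(45))=f((45),(123))=0$. If $m\ge4$, it gives $f((12),d)=f((13)(24),d)=0$, as in each case the two summands are equal. Then $f((12),(34))=0$, and \eqref{eq:coset} gives $f(d,(34))=0$. So $f(d,\cdot)$ vanishes on three of the four cosets of $\grp d$. Being orthogonal to $\varepsilon$, it is zero. We now have $f(x,y)=0$ for all $x\ne1$, and \eqref{eq:coset} with $x=1$ finishes the proof.

(2) At most one class of elements $y$ admits more than one such $\tau$. It is the class of transpositions (for $\omega=-1$, $m\ge4$) or of $3$-cycles (for $\omega^3=1$, $m=5$). In these cases $C_{\fS_m}(y)=\grp y\times\Sigma$, with $\Sigma$ symmetric of degree at most $3$.

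For $x\in\Sigma$, the characteristic function of the conjugates of the pairs $(x,x^iy)$ lies in $U'$. Its values at $(\cdot,y)$ give the characteristic function of the $\Sigma$-class of $x$. So the coefficients at this $y$ can be prescribed. For every other class $y'$ there is at most one coefficient, and we adjust it using the unconstrained value $f(1,y')$.
\end{proof}

\subsection{Simple groups.}
For a connected reductive group $G$, let $Y(G)$ be the set of classes of pairs $(u,\rho)$, with $u$ unipotent and $\rho\in\Irr(A_G(u))$. For simple adjoint $G$, let $\Gamma_G\le\fS_3$ be its group of pinned automorphisms.

\begin{prop}\label{prop:simple}
Let $G$ be simple, adjoint and admissible, and let $F$ be sufficiently divisible. Let $\tau\in\Gamma_G$ be an $\ell$-element, and let $F'=\tau F^n$ with $n\ge1$. Then $F$ acts trivially on $\IBr(B_0(G^{F'}))$, and each $\gamma\in C_{\Gamma_G}(\tau)$ has exactly $|Y(G)^{\grp{\tau,\gamma}}|$ fixed points on this set.
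\end{prop}

\begin{proof}
The number of fixed points of an automorphism is its trace on the span of the Brauer characters. Recall that $F$ fixes all unipotent characters, and that $\gamma$ does so unless $G$ has type $\ty D$ \cite[Thm.~4.5.11]{GM20}.

\emph{Case (i): $\ell$ is good for $G$.} The unipotent characters in $B_0(G^{F'})$ form a basic set for it \cite[Thm.~14.4]{CE04}. In type $\ty A$ all unipotent characters lie in this block. They are labelled by partitions, as is $Y(G)$, and $\Gamma_G$ acts trivially on both sets.

In the other types $\ell$ is odd. The Springer correspondence is a $\Gamma_G$-equivariant bijection $\Irr(W)\to Y(G)$. This is because, in the admissible types with $\ell$ good, no Levi subgroup of $G$ other than a torus carries a cuspidal pair \cite{Lu84b}. If $\tau=1$, the unipotent characters in the principal block are those of the principal series \cite{CE94}. They correspond equivariantly to $\Irr(W)$. If $\tau\ne1$, then $G^{F'}={}^3\ty D_4(q^n)$ and $\ell=3$. The principal block then contains seven unipotent characters \cite{En00}, all fixed by $\gamma\in\grp\tau$, and $|\Irr(W)^\tau|=7$.

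\emph{Case (ii): $\ell=2$ and $G$ has type $\ty B$, $\ty C$ or $\ty D$.} The principal block is the only unipotent block \cite[Thm.~21.14]{CE04}. By Geck \cite{Ge94} (see also \cite{Ch21}), it has as many irreducible Brauer characters as $G^{F'}$ has unipotent classes, and the projections of the generalised Gelfand--Graev characters to it are linearly independent. These characters span the unipotently supported class functions. So restriction to unipotent elements identifies the span of $\IBr(B_0(G^{F'}))$ with the space of functions on unipotent classes. It remains to count the fixed classes.

We may assume that each unipotent class of $G$ has an $F$-fixed member $u$ such that $F$ acts trivially on $\tilde A=A_{G\rtimes\Gamma_G}(u)$. Let $A=A_G(u)$, and let $\tilde A_\tau$ be the preimage of $\tau$ in $\tilde A$. By Lang's theorem, the $G^{F'}$-classes in the class of $u$ correspond to the $A$-orbits on $\tilde A_\tau$. So $F$ fixes them.

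Suppose $\tau$ and $\gamma$ stabilise the class of $u$. The $A$-invariant functions on $\tilde A_\tau$ have a basis given by extensions of the $\tau$-invariant irreducible characters of $A$, and $\gamma$ permutes the lines they span. As $\grp{\tau,\gamma}$ is cyclic, a character invariant under both elements extends to the preimage of $\grp{\tau,\gamma}$. Its basis function is then fixed by $\gamma$. So the trace of $\gamma$ is $|\Irr(A)^{\grp{\tau,\gamma}}|$, as required.

\emph{Case (iii): $G$ is exceptional and $\ell$ is bad.} Here $\Gamma_G$ acts trivially on $Y(G)$. It suffices to show that $|\IBr(B_0(G^{F'}))|=|Y(G)|$, and that these Brauer characters are linear combinations of restrictions of unipotent characters.

In the table below, $t$ is the total number of irreducible Brauer characters in unipotent blocks \cite{GH97,Ch21}. The fifth column lists sets of unipotent characters, as unions of Harish-Chandra series, with their sizes in brackets. The number of unipotent characters of defect zero is $z_0$. By Enguehard \cite{En00}, the listed sets lie in pairwise distinct non-principal blocks of positive defect. The principal block contains the principal series, and the cuspidal character labelled $(1,\sgn)$ in types $\ty G_2$, $\ty F_4$, $\ty E_8$. For $\ell=2$ it also contains the exceptional families.
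\[
\begin{array}{c|c|c|c|l|c}
G^{F'}&\ell&t&|Y(G)|&\text{sets in non-principal blocks}&z_0\\ \hline
\ty G_2&2&9&7&&2\\
\ty G_2&3&8&7&&1\\
\ty F_4&2&28&26&&2\\
\ty F_4&3&35&26&\ty B_2\ (5)&4\\
\ty E_6,\ {}^2\ty E_6&2&27&25&&2\\
\ty E_6&3&28&25&\ty D_4\ (3)&0\\
\ty E_7&2&64&60&\ty E_6[\theta^{\pm1}]\ (2\text{ each})&0\\
\ty E_7&3&72&60&\ty D_4\ (10)&2\\
\ty E_8&2&131&113&\ty E_6[\theta^{\pm1}]\cup\ty E_8[\theta^{\pm1}]\ (7\text{ each})&4\\
\ty E_8&3&150&113&\ty D_4\cup\ty E_8[-1]\ (26),\ \ty E_7[\pm\xi]\ (2\text{ each})&7\\
\ty E_8&5&162&113&\ty D_4\ (25),\ \ty E_6[\theta^{\pm1}]\ (6\text{ each}),\ \ty E_7[\pm\xi]\ (2\text{ each})&8
\end{array}
\]
In each row, $t$ is the sum of $|Y(G)|$, the bracketed sizes and $z_0$.

Let $U$ be the span of the unipotent characters, and let $U_0$ be the subspace of functions vanishing on $\ell$-regular elements. Let $U_1\subseteq U$ be spanned by
\begin{itemize}
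\item the uniform functions in $U$;
\item the cuspidal almost character $R_{(1,\sgn)}$, in types $\ty G_2$, $\ty F_4$, $\ty E_8$;
\item the members of the exceptional families, if $\ell$ is odd.
\end{itemize}
We claim that $U_1\perp U_0$. Lusztig restriction preserves the property of vanishing on $\ell$-regular elements. On a torus, a function in $U$ restricts to a constant. This settles the uniform functions.

For the others we use that almost characters are, up to scalars, characteristic functions of character sheaves \cite{Sh95}. The supports of the cuspidal ones are listed in \cite{DLM14}. The function $R_{(1,\sgn)}$ is supported on unipotent elements. In the exceptional family of $\ty E_7$, the functions orthogonal to the uniform ones are supported on elements with semisimple part of order $4$. In the exceptional families of $\ty E_8$, they are spanned by the Lusztig inductions of these functions from the two forms of the Levi subgroup of type $\ty E_7$. The claim follows.

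Let $B$ be a unipotent block, and let $\pi_B$ be the projection onto it. As $\pi_B$ preserves $U_0$, we have $\pi_B(U_1)\perp U_0$. So restriction to $\ell$-regular elements is injective on $\pi_B(U_1)$, and $|\IBr(B)|\ge\dim\pi_B(U_1)$.

We bound this dimension family by family. For the principal block, Lemma~\ref{lem:fourier}(1) and the definition of $U_1$ give at least $|\Irr(W)|$, plus one in types $\ty G_2$, $\ty F_4$, $\ty E_8$. This number is $|Y(G)|$. The sets $\ty E_7[\pm\xi]$ lie in $U_1$. On each other listed set, the ratio $\omega$ of Lemma~\ref{lem:fourier}(2) is constant and equal to $-1$ or $\theta^{\pm1}$. So each listed block contributes at least the bracketed size. The same computation applies to ${}^2\ty E_6$. By Ennola duality, its multiplicities in Deligne--Lusztig characters agree with those of $\ty E_6$ up to signs, with the two characters of defect zero corresponding.

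Together with the blocks of defect zero, these lower bounds add up to $t$. So they are all equalities, which proves both assertions.
\end{proof}

\subsection{Stabilisers and extensions.}
Let $H=H^\circ\rtimes\Gamma$ and $F$ be as in \S\ref{sec:special}. For $w\in\Gamma$, let $c(w)$ be the number of irreducible Brauer characters of $H^{F_w}$ in blocks covering $B_0((H^\circ)^{F_w})$.

\begin{prop}\label{prop:global}
Let $H$ be admissible with $H^\circ$ adjoint, and let $F$ be sufficiently divisible. Then $\sum_wc(w)=\bk(H)$, where $w$ runs over the classes of $\ell$-elements of $\Gamma$.
\end{prop}

\begin{proof}
Put $Y=Y(H^\circ)$ and $I_w=\IBr(B_0((H^\circ)^{F_w}))$. We have $H^{F_w}=(H^\circ)^{F_w}\rtimes C_\Gamma(w)$. The group $(H^\circ)^{F_w}$ has one direct factor $G^{\tau F^n}$ for each cycle of $w$ on the simple factors $G$ of $H^\circ$. Here $n$ is the length of the cycle, and $\tau$ is induced by $w^n$.

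We first show that each $\rho\in\Irr(A_{H^\circ}(u))$ extends to its stabiliser in $A_H(u)$, and that each member of $I_w$ extends to its stabiliser in $H^{F_w}$. For this we may replace $\Gamma$ by the group of all pinned automorphisms of $H^\circ$. That group is a product of wreath products of the groups $\Gamma_G$, which have cyclic Sylow subgroups. The centraliser of $w$ in it is a product of wreath products of groups generated by $C_{\Gamma_G}(\tau)$ and a central $\ell$-element. These have cyclic Sylow subgroups at all primes other than $\ell$. So the character of each single factor extends to its stabiliser (see \cite[Ch.~8]{Na98} for Brauer characters). The usual extension of a tensor power to a wreath product \cite[\S25]{Hu98} gives the claim.

Clifford theory now yields
\[ \bk(H)=\sum_{y\in Y/\Gamma}k(\Gamma_y)=\frac1{|\Gamma|}\sum_{(w,s,g)}|Y^{\grp{w,s,g}}|,
\qquad \sum_wc(w)=\frac1{|\Gamma|}\sum_{(w,s,g)}|I_w^{\grp{s,g}}|. \]
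Both sums run over the commuting triples in $\Gamma$ with $w$ an $\ell$-element and $s$ an $\ell'$-element.

Fix such a triple and let $\Lambda=\grp{w,s,g}$. The element $w$ acts on $(H^\circ)^{F_w}$ as $F^{-1}$, so it acts trivially on $I_w$ by Proposition~\ref{prop:simple}. We must therefore show that $|I_w^\Lambda|=|Y^\Lambda|$. Both sides are products over the orbits of $\Lambda$ on the simple factors, so we may assume there is one orbit. The stabiliser $\Lambda_G$ of a factor $G$ induces an abelian, hence cyclic, subgroup $\grp\gamma$ of $\Gamma_G$, which contains $\tau$. The stabiliser of the $w$-cycle of $G$ is $\grp w\Lambda_G$. Thus $|Y^\Lambda|=|Y(G)^\gamma|$ and $|I_w^\Lambda|=|\IBr(B_0(G^{\tau F^n}))^\gamma|$. These agree by Proposition~\ref{prop:simple}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The induction requires disconnected groups, so we begin with a statement about them. For finite $H$ it is Alperin's equation.

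\begin{thm}\label{thm:algebraic}
If $H$ is admissible, then $\bw(H)=\bl(H)$.
\end{thm}

\begin{proof}
We use induction on $(\dim H,|\pi_0(H)|)$, ordered lexicographically. By Lemmas~\ref{lem:radical} and~\ref{lem:admissible} we may assume $\Ol(H)=1$. Since $Z(H^\circ)$ is $\ell$-toral, it is trivial. So $H^\circ$ is adjoint, and $H=H^\circ\rtimes\Gamma$, where $\Gamma$ is the stabiliser of a pinning.

Take $F$ sufficiently divisible. Theorem~\ref{thm:AWC} gives $a(w)=c(w)$ for every $w$. By Theorem~\ref{thm:finite} and Propositions~\ref{prop:global} and~\ref{prop:Dl},
\[ \cD\bw(H)=\sum_wa(w)=\sum_wc(w)=\bk(H)=\cD\bl(H). \]
The chain consisting of the closed sheet $\{1\}$ contributes $\bw(H)$ on the left and $\bl(H)$ on the right. For any other chain $\sigma$, the largest sheet generates a non-trivial normal $\ell$-toral subgroup of $H_\sigma$. So $H_\sigma$ is a proper subgroup of $H$, and it is admissible by Lemma~\ref{lem:admissible}. By induction $\bw(H_\sigma)=\bl(H_\sigma)$. Cancelling these terms proves the theorem.
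\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The number $\bw(\cF)$ is the product of the corresponding numbers for the simple factors of $G/Z(G)$ \cite[proof of Thm.~1]{KMS23}. The same holds for $|\Irr(W)|$ and for the number of pairs $(u,\varphi)$, since the centre acts trivially on $V_u$. So let $G$ be simple and adjoint. Springer's correspondence says that $|\Irr(W)|$ is the total number of distinct irreducible constituents of the modules $V_u$.

If $\ell$ is good, each $A(u)$ is an $\ell'$-group, so there are $|\Irr(W)|$ pairs. Also $\bw(\cF)=|\Irr(W)|$ by \cite[Thm.~1]{KMS23}.

Let $\ell$ be bad. Take $r$ to be the rank of $G$, and let $H$ be the adjoint group of the same type over $\overline{\mathbb F}_p$. By \cite[Prop.~2.3]{KMS23}, $\cF$ is isomorphic to the $\ell$-fusion system of $H$. The unipotent classes and their component groups are the same for $H$ and $G_{\mathbb C}$. So Lemma~\ref{lem:fusion} and Theorem~\ref{thm:algebraic} give
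\[ \bw(\cF)=\sum_u l(A(u)). \]
We now use \cite[\S\S13.1, 13.3]{Ca85}. In types $\ty B$, $\ty C$ and $\ty D$, each $A(u)$ is a $2$-group. So $\bw(\cF)$ is the number of unipotent classes, which is also the number of pairs. It is less than $|\Irr(W)|$, because some $V_u$ has a non-trivial constituent besides the trivial one.

In the exceptional types, the numbers of classes with given $A(u)$ are as follows.
\[
\begin{array}{c|ccccc}
A(u)&\ty G_2&\ty F_4&\ty E_6&\ty E_7&\ty E_8\\ \hline
1&4&9&18&32&38\\
\fS_2&0&6&2&11&25\\
\fS_3&1&0&1&2&6\\
\fS_4&0&1&0&0&0\\
\fS_5&0&0&0&0&1
\end{array}
\]
Every irreducible character of $A(u)$ occurs in $V_u$, except the sign character of the largest group in types $\ty G_2$, $\ty F_4$ and $\ty E_8$. That group has order divisible by $\ell$, so the reduction of its sign character also occurs in the reduction of another irreducible character. Hence every $\varphi\in\IBr(A(u))$ occurs in the reduction of $V_u$, and the formula follows. Counting $\ell$-regular classes gives the table in the introduction, and with it the inequality and the cases of equality.
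\end{proof}

\begin{rem}\label{rem:F4}
The $25$ weights of $\ty F_4$ at $\ell=3$ can be found without Theorem~\ref{main} (compare \cite{Vi01}). The subgroup $C=\SL_3\circ\SL_3$ has centre of order $3$. The normaliser of this centre is $C.2$, and it induces the graph automorphism on both factors.

In $\SL_3$, let $P_1$ be a maximal $3$-toral subgroup, and let $P_2$ be extraspecial of order $27$. In $\SL_3.2$, their normaliser quotients are $C_2\times C_2$ and $\GL_2(3)$. Each $P_i\circ P_j$ has centre $Z(C)$. So its normaliser quotient in $\ty F_4$ is the fibre product of the two corresponding groups over $C_2$.

Let $T$ be a maximal torus, let $w\in W$ have type $\ty A_2+\tilde{\ty A}_2$, and let $3^3$ be the non-toral elementary abelian subgroup. We obtain
\[
\begin{array}{c|c|c}
P&N(P)/P&z\\ \hline
P_1\circ P_1&C_2\times C_2\times C_2&8\\
P_1\circ P_2,\ P_2\circ P_1&\GL_2(3)\times C_2&4+4\\
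P_2\circ P_2&(\SL_2(3)\times\SL_2(3)).2&2\\
T&W&4\\
T\grp w&\SL_2(3).2&2\\
3^3&\SL_3(3)&1
\end{array}
\]
The last column adds up to $25$.
\end{rem}

\end{document}
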